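\documentclass[reprint,amsmath,amssymb,aps]{revtex4}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\diag}{\mathop{\rm diag}}

\begin{document}

\title{A Complete and Minimal Unified Yukawa Interaction for Quarks and Leptons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To reduce the Yukawa sector of quarks and leptons to one coupling, we extend the real close-to-flat mass matrix to a complex symmetric traceless matrix, which is a quintuplet of an $SO(3)$ family symmetry. We prove that such matrices reproduce arbitrary masses and mixings exactly, and that they are automatically close to flat when the masses are hierarchical. The real structure lacks the first property: it cannot give the observed CP violation in the hierarchy limit. The four types of fermions are then unified in a renormalizable, anomaly-free gauge theory whose symmetries allow a single Yukawa coupling for the Higgs doublets. The theory has 20 doublets, compared with 36 in scalar democracy. We prove that no interaction able to reproduce arbitrary flavor data has fewer, if its single coupling is enforced by a symmetry that exchanges the four types. Without a symmetry, the minimum is 18.
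\end{abstract}

\maketitle

\section{Motivation}

The gauge interactions of the Standard Model (SM) need three couplings. With Dirac neutrinos, its Yukawa interactions need twenty more parameters for the masses and mixings. An old clue to a simpler description is the flat, or democratic, matrix, whose equal entries give a mass to one family only \cite{Harari}. It led to the hypothesis that all Yukawa couplings of a given type of fermion have the same modulus \cite{USY}, which is still under study \cite{Fraser}.

Zhang carried the idea further in \cite{Zhang2021}, building on \cite{ZhangMFS}. There, close-to-flat matrices connect the three families, the up- and down-type fermions, and the quarks and leptons, and one overall coupling multiplies the whole interaction. The flat pattern has since been developed and fitted to data \cite{Zhang2023,Zhang2026}. Two problems remain. First, no symmetry enforces the unification. The unified term is written with fields of no definite hypercharge or color, and its perturbations and phases are nineteen further dimensionless couplings. Second, the structure is meant to be general, that is, independent of the measured values, but the evidence for this consists of numerical fits.

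Generality is essential here. Without it, one could put the data into the fixed coefficients of the interaction and call the SM itself a theory with one coupling. A general theory with one coupling is known: in scalar democracy \cite{Hill}, as anticipated in \cite{Porto}, the flavor structure comes from the masses and mixings of many Higgs doublets. It assigns a doublet to every entry of every mass matrix, 36 in all, and universality is a boundary condition at a compositeness scale. A recent unified model uses the same mechanism, with at least 18 doublets for the quarks \cite{Fates}. This raises two questions. How small can such a theory be, and does it explain the flat matrix?

In this paper we answer both questions. In Sec.~\ref{sec.family} we review the close-to-flat structure, show that it is not general, and extend it to a quintuplet of $SO(3)$. In Sec.~\ref{sec.updown} we prove that two quintuplets reproduce any masses and mixing of up- and down-type fermions. Quintuplet Higgs fields have been used before, together with triplets that have their own couplings \cite{WilczekZee,Reig}. To our knowledge, it has not been shown that quintuplets alone always suffice. In Sec.~\ref{sec.unified} we unify quarks and leptons with one coupling and 20 doublets. In Sec.~\ref{sec.minimal} we prove that this number cannot be lowered. A summary follows. All mass matrices are at tree level, and neutrinos are Dirac particles.

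\section{Flat Flavor Structure in a Family}\label{sec.family}

Let $D_f=\diag(m^f_1,m^f_2,m^f_3)$ contain the masses of type $f=u,d,\nu,e$ in increasing order. Two mass matrices reproduce the quark masses and the mixing matrix $V$ if
\begin{equation}
M^uM^{u\dagger}=UD_u^2U^\dagger,\qquad M^dM^{d\dagger}=UVD_d^2V^\dagger U^\dagger
\label{eq.reproduce}
\end{equation}
for some unitary $U$. For leptons, $(u,d)$ is replaced by $(e,\nu)$ and $V$ is the PMNS matrix. We call a flavor structure \emph{complete} if it reproduces every choice of non-negative masses and unitary mixing matrices. Throughout, $\|M\|^2=\tr MM^\dagger$.

The structure of \cite{Zhang2021,ZhangMFS} is
\begin{equation}
M^d\propto I_\Delta^d,\qquad M^u\propto F^\dagger I_\Delta^u,\qquad
I_\Delta^f=\begin{pmatrix}1&1+\delta^f_{12}&1+\delta^f_{13}\\ 1+\delta^f_{12}&1&1+\delta^f_{23}\\ 1+\delta^f_{13}&1+\delta^f_{23}&1\end{pmatrix},
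\label{eq.real}
\end{equation}
where the $\delta^f_{ij}$ are real and $F$ is a diagonal matrix of phases. The flat matrix $I_0$ has all $\delta^f_{ij}=0$.

Suppose that Eq.~(\ref{eq.real}) reproduces a fixed $V$ for a sequence of non-degenerate spectra with $m^u_2/m^u_3\to0$ and $m^d_2/m^d_3\to0$. We show in Appendix~\ref{app.cp} that the Jarlskog invariant then obeys
\begin{equation}
|J|\le\sqrt2\,(1-|V_{tb}|)\,(|V_{ub}|+|V_{td}|)+\sqrt{6(1-|V_{tb}|)}\;|V_{ub}||V_{td}|.
\label{eq.Jbound}
\end{equation}
The measured values \cite{PDG} are $1-|V_{tb}|=8.8\times10^{-4}$, $|V_{ub}|=0.00373$ and $|V_{td}|=0.00858$, with errors of a few percent. They give $1.8\times10^{-5}$ on the right-hand side, whereas $J=(3.12\pm0.13)\times10^{-5}$.

Thus Eq.~(\ref{eq.real}) is not complete, although it has as many parameters as there are observables. In particular, it cannot describe the CKM matrix in the hierarchy limit, contrary to the conclusion of \cite{Zhang2023}. The fits at the physical masses \cite{Zhang2021,Zhang2026} do not conflict with the bound. It shows that they depend essentially on the light quark masses.

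To find the right extension, let $\omega=e^{2\pi i/3}$ and $P=\diag(1,\omega,\omega^2)$. For any matrix $K$,
\begin{equation}
\tr(PKP)=K_{11}+\omega^2K_{22}+\omega K_{33}.
\end{equation}
If $K$ is real, this vanishes exactly when its diagonal entries are equal. Up to a rephasing of the fields, the equal diagonal of $I_\Delta^f$ is therefore a trace condition. We keep this condition and drop reality:
\begin{equation}
M^f\in{\cal S}\equiv\{M\in\mathbb{C}^{3\times3}:\ M^T=M,\ \tr M=0\}.
\end{equation}
Under $M\to RMR^T$ with $R\in SO(3)$, the space ${\cal S}$ is an irreducible quintuplet.

In ${\cal S}$, flatness follows from the mass hierarchy. \emph{For every nonzero $M\in{\cal S}$ with singular values $m_1\le m_2\le m_3$, there is an $R\in SO(3)$ such that}
\begin{equation}
RMR^T=\frac{m_3}{3}\,P\,(I_0+\Delta)\,P,\qquad \|\Delta\|\le6h,\qquad h\equiv\frac{m_1+m_2}{m_3}.
\label{eq.flat}
\end{equation}

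To prove this, use the Takagi decomposition $M=\sum_i m_ie_ie_i^T$, where the $e_i$ are orthonormal. Like any unit vector, $e_3$ can be written as $e^{i\alpha}(a\cos\varphi+ib\sin\varphi)$, with $a,b$ real and orthonormal and $0\le\varphi\le\pi/4$. The condition $\tr M=0$ gives $\cos2\varphi=|e_3^Te_3|\le h$. The unit vector $n'=e^{i\alpha}(a+ib)/\sqrt2$ is null, $n'^Tn'=0$, and
\begin{equation}
\|e_3e_3^T-n'n'^T\|^2=1-\sin2\varphi\le\cos^22\varphi\le h^2.
\end{equation}
Hence $\|M-m_3n'n'^T\|\le2(m_1+m_2)$. The real and imaginary parts of a null vector are orthogonal and have equal length. A rotation $R$ therefore takes $n'$ to the null vector $n=(1,\omega,\omega^2)^T/\sqrt3$. Since $nn^T=PI_0P/3$, Eq.~(\ref{eq.flat}) follows.

\section{Common Flavor Structure for Up- and Down-type Fermions}\label{sec.updown}

Up- and down-type fermions share a left-handed doublet, so their trace conditions must hold in the same basis. The following result shows that this is always possible.

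\emph{For any two complex symmetric $3\times3$ matrices $A$ and $B$, there is a unitary $U$ such that}
\begin{equation}
\tr(UAU^T)=\tr(UBU^T)=0.
\label{eq.traceless}
\end{equation}

For a unit vector $z\in\mathbb{C}^3$, consider the matrix
\begin{equation}
U(z)=zz^T+\begin{pmatrix}0&-z_3^*&z_2^*\\ z_3^*&0&-z_1^*\\ -z_2^*&z_1^*&0\end{pmatrix},
\end{equation}
which is known in topology as a generator of $\pi_5(SU(3))$ \cite{Puttmann}. We need two elementary properties.
\begin{itemize}
\item $U(z)$ is unitary. It maps $z^*$ to $z$. A vector $w$ orthogonal to $z^*$ has $z^Tw=0$ and is mapped to $z^*\times w$. This image is orthogonal to $z$, and its squared norm is $|w|^2-|z^Tw|^2=|w|^2$.
\item $U(\omega z)=\omega^2U(z)$, because $\omega^*=\omega^2$.
\end{itemize}
For $\zeta$ in the closed unit ball of $\mathbb{C}^2$, set $z=(\zeta_1,\zeta_2,\sqrt{1-|\zeta|^2})^T$ and define the continuous map
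\begin{equation}
g(\zeta)=\Big(\tr\big[U(z)AU(z)^T\big],\ \tr\big[U(z)BU(z)^T\big]\Big)\in\mathbb{C}^2.
\end{equation}
On the boundary sphere $S^3$ we have $z_3=0$, so there
\begin{equation}
g(\omega\zeta)=\omega^4g(\zeta)=\omega\,g(\zeta).
\end{equation}

Suppose that $g$ has no zero in the ball. On the boundary, $g/|g|$ is then a map $S^3\to S^3$ that commutes with multiplication by $\omega$. It extends over the ball, so it is homotopic to a constant. This contradicts a standard Borsuk--Ulam theorem \cite{Dold}: a continuous map from a sphere to itself that commutes with a free action of a nontrivial finite group is not homotopic to a constant. Hence $g$ has a zero, and Eq.~(\ref{eq.traceless}) is proved.

Now take $A=D_u$ and $B=VD_dV^T$. Both matrices
\begin{equation}
M^u=UD_uU^T,\qquad M^d=UVD_dV^TU^T
\label{eq.solution}
\end{equation}
lie in ${\cal S}$, and they satisfy Eq.~(\ref{eq.reproduce}). The same argument applies to leptons. Therefore \emph{the structure $M^f\in{\cal S}$, $f=u,d,\nu,e$, is complete.} No expansion in masses or angles has been made. The result covers both neutrino mass orderings and any value of the lightest mass.

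Different points of ${\cal S}\times{\cal S}$ can give the same observables, but Eq.~(\ref{eq.solution}) needs no extra parameter. Take $V$ in its standard form. Then $g(\zeta)=0$ consists of four real equations in four real unknowns. Choosing one solution, for instance the lexicographically first, leaves matrices labeled by the ten observables alone.

By Eq.~(\ref{eq.flat}), hierarchical $M^u$ and $M^d$ are each close to flat in their own frame. The relative $SO(3)$ rotation of the two frames takes the place of the phases $F$ in Eq.~(\ref{eq.real}).

\section{Single Yukawa Coupling for Quarks and Leptons}\label{sec.unified}

We now obtain each $M^f$ from the vacuum expectation value (VEV) of five Higgs doublets, arranged as a symmetric traceless matrix $\Phi^f_{ij}$. The unified interaction is
\begin{equation}
-{\cal L}_Y=y_0\left(\bar Q_L\Phi^uu_R+\bar Q_L\Phi^dd_R+\bar L_L\Phi^\nu\nu_R+\bar L_L\Phi^ee_R\right)+{\rm h.c.}
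\label{eq.unified}
\end{equation}

A symmetry between its four terms must also be respected by the gauge interactions. For this purpose we use the leptonic color of Foot and Lew \cite{FootLew,FLV}, with the gauge group
\begin{equation}
G=SU(3)_q\times SU(3)_l\times SU(2)_L\times U(1)_R\times U(1)_X
\end{equation}
and the fields in Table~\ref{tab.fields}. All fermions are triplets of a global $SO(3)$, and all $\Phi^f$ are quintuplets. Hypercharge is $Y=I_R+(X+T_l)/6$, where $T_l=\diag(-2,1,1)$ is a generator of $SU(3)_l$. The ordinary leptons are the first components of the leptonic triplets. Appendix~\ref{app.vacuum} checks the anomalies, breaks $G$, and makes the other components heavy.

\begin{table}[ht]
\begin{tabular}{c|ccccc|c}
\hline\hline
 & $SU(3)_q$ & $SU(3)_l$ & $SU(2)_L$ & $I_R$ & $X$ & $SO(3)$\\
\hline
$Q_L$ & 3&1&2&0&1&3\\
$u_R,\ d_R$ & 3&1&1&$+\frac12,\ -\frac12$&1&3\\
$L_L$ & 1&3&2&0&$-1$&3\\
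$\nu_R,\ e_R$ & 1&3&1&$+\frac12,\ -\frac12$&$-1$&3\\
$\Phi^u,\ \Phi^\nu$ & 1&1&2&$-\frac12$&0&5\\
$\Phi^d,\ \Phi^e$ & 1&1&2&$+\frac12$&0&5\\
\hline\hline
\end{tabular}
\caption{Fermions and Higgs doublets of the unified interaction.}
\label{tab.fields}
\end{table}

We impose three discrete symmetries.
\begin{itemize}
\item The up--down exchange reverses the $U(1)_R$ gauge field and maps $(u_R,d_R)\to(d_R,-u_R)$ and $(\Phi^u,\Phi^d)\to(\Phi^d,-\Phi^u)$. It acts in the same way on $(\nu,e)$.
\item The quark--lepton exchange swaps the two color groups, reverses the $U(1)_X$ gauge field, and maps $(Q_L,u_R,d_R,\Phi^u,\Phi^d)\leftrightarrow(L_L,\nu_R,e_R,\Phi^\nu,\Phi^e)$.
\item A $Z_3$ multiplies $u_R,d_R$ by $\omega$ and $\Phi^u,\Phi^d$ by $\omega^2$. The quark--lepton exchange then implies a leptonic copy of it.
\end{itemize}
Gauge invariance allows $\bar Q_Lu_R$ to couple to $\Phi^u$, $\Phi^\nu$, $\tilde\Phi^d$ and $\tilde\Phi^e$, where $\tilde\Phi=i\sigma_2\Phi^*$. The $Z_3$ keeps only $\Phi^u$. The family contraction is unique, since $3\otimes3$ contains the quintuplet once. The same holds for the other three types, and the two exchanges make the four coefficients equal. Thus \emph{Eq.~(\ref{eq.unified}) is the only invariant Yukawa interaction of the doublets.} A common rephasing of the right-handed fermions makes $y_0$ positive.

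Next we determine the vacuum. With $\alpha$ the weak isospin index, define the $12\times12$ matrix
\begin{equation}
\rho=\bigoplus_f\sum_{\alpha=1,2}\Phi^f_\alpha\Phi^{f\dagger}_\alpha,\qquad t=\tr\rho.
\end{equation}
The potential
\begin{equation}
{\cal V}_0=-\mu^2t+\lambda t^2-\kappa\tr\rho^2,\qquad\mu^2>0,\quad\lambda>\kappa>0,
\label{eq.V0}
\end{equation}
has all the symmetries. For $t>0$ we have $\tr\rho^2\le t^2$, with equality exactly when $\rho$ has rank one. At a global minimum, therefore, only one $\Phi^f$ is nonzero, and its two isospin components have their ranges in one line. Being symmetric and traceless, they equal $h_\alpha n'n'^T$ with $n'$ null. Up to the symmetries, the vacuum is
\begin{equation}
M^u\propto PI_0P,\qquad M^d=M^\nu=M^e=0.
\label{eq.flatvacuum}
\end{equation}
Only the top quark is massive. This is the spectrum of the limit, postulated in \cite{Zhang2021}, in which the matrices at all three levels are exactly flat. Here it results from spontaneous symmetry breaking. The same order parameter describes the ferromagnetic phase of a spin-2 condensate \cite{Ciobanu}.

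As in \cite{Hill}, the other masses come from soft scalar mass terms. Choose any $C^f\in{\cal S}$ with $\sum_f\|C^f\|^2=1$, and consider the configurations
\begin{equation}
\Phi^{d,e}=C^{d,e}H,\qquad\Phi^{u,\nu}=C^{u,\nu}\tilde H,
\label{eq.light}
\end{equation}
where $H$ is an arbitrary doublet. They form a gauge-invariant real linear subspace of field space. Let $p$ be the squared distance from this subspace, which is a quadratic form in the fields. With $t_0=v_0^2/2$ and $\rho_0=t_0\bigoplus_fC^fC^{f\dagger}$, take
\begin{equation}
{\cal V}=\lambda(t-t_0)^2-\kappa\|\rho-\rho_0\|^2+\Lambda^2p.
\label{eq.V}
\end{equation}
This differs from ${\cal V}_0$ only by quadratic terms and a constant. Such terms require no symmetry-breaking Yukawa counterterm, so Eq.~(\ref{eq.unified}) keeps its form under renormalization.

For $\lambda>74\kappa$ and $\Lambda^2>18\kappa v_0^2$, the global minima of ${\cal V}$ are exactly the configurations (\ref{eq.light}) with $|H|^2=v_0^2/2$ (Appendix~\ref{app.vacuum}). They give
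\begin{equation}
M^f=\frac{y_0v_0}{\sqrt2}\,C^f,\qquad y_0^2=\frac{2}{v_0^2}\sum_{f,i}(m^f_i)^2.
\end{equation}
Choosing the $C^f$ proportional to the matrices of Eq.~(\ref{eq.solution}), we conclude that \emph{every set of quark and lepton masses and mixings is realized in a stable vacuum of a theory with the single coupling $y_0$.} For $\Lambda\gg v_0$, the field $H$ is the SM Higgs doublet and $y_0$ is close to the top Yukawa coupling. The other nineteen doublets have masses near $\Lambda$, and their flavor-changing effects fall as $1/\Lambda^2$.

The $2\times2$ flat matrices of \cite{Zhang2021} now have a definite meaning. Let $a\ge b$ be the norms of two VEVs related by one of the exchanges. In the basis of even and odd combinations, $\diag(a,b)$ becomes
\begin{equation}
\frac{a+b}{2}\begin{pmatrix}1&1+\delta\\1+\delta&1\end{pmatrix},\qquad\delta=-\frac{2b}{a+b}.
\end{equation}
This gives $\delta\simeq-2m_b/m_t$ for up and down quarks and $\delta\simeq-2m_\tau/m_t$ for quarks and leptons, the values found there. They now measure the displacement of the vacuum from Eq.~(\ref{eq.flatvacuum}), and are no longer independent Yukawa couplings.

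\section{Minimal Number of Higgs Doublets}\label{sec.minimal}

Consider any renormalizable Yukawa interaction of the SM fermions with $N$ doublets,
\begin{equation}
-{\cal L}_Y=y_0\sum_{a=1}^N\left(\bar Q_L\Gamma^u_a\tilde H_au_R+\bar Q_L\Gamma^d_aH_ad_R+\bar L_L\Gamma^\nu_a\tilde H_a\nu_R+\bar L_L\Gamma^e_aH_ae_R\right)+{\rm h.c.},
\label{eq.general}
\end{equation}
where the $\Gamma^f_a$ are arbitrary but fixed matrices. We let $c_a=y_0\langle H_a^0\rangle$ range over all of $\mathbb{C}^N$, so the result holds for every scalar potential. The mass matrix $M^f(c)$ is linear in $c$ for $f=d,e$ and antilinear for $f=u,\nu$. We prove the following.

\emph{If Eq.~(\ref{eq.general}) is complete, then $N\ge18$. If, in addition, its single coupling is enforced by a symmetry that permutes the four fermion types transitively, then $N\ge20$. Both bounds are attained.}

Counting real parameters would give only $N\ge11$. The stronger bound arises because six masses and three mixing angles can be independently hierarchical, and each independent hierarchy needs a complex VEV of its own.

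Combinations of doublets that couple to no fermion can be discarded, so we assume that $c\mapsto(M^u,M^d,M^\nu,M^e)$ is injective. Then $|c|^2$ is bounded by a constant times the sum of the squared masses. By compactness, any limit of reproducible data is reproducible. It therefore makes no difference whether vanishing masses are included in the definition of completeness.

First we separate the four types. Let $K_q$ be the complex subspace on which $M^\nu=M^e=0$, and $K_l$ the one on which $M^u=M^d=0$. They intersect only at zero, so $N\ge\dim K_q+\dim K_l$. It suffices to show that $\dim K_q\ge9$, since the lepton case is identical. Define the complex matrix spaces
\begin{equation}
E_u=M^u(K_q\cap\ker M^d),\qquad E_d=M^d(K_q),
\end{equation}
which satisfy $\dim E_u+\dim E_d=\dim K_q$.

Given quark data $(D_u,D_d,V)$, completeness provides a $c_\epsilon\in K_q$ that reproduces $(D_u,\epsilon D_d,V)$. As $\epsilon\to0$, both $c_\epsilon$ and $M^d(c_\epsilon)/\epsilon$ stay bounded. Along a subsequence they converge to some $c_0$ and some $B\in E_d$. Since $M^d(c_0)=0$, the matrix $A=M^u(c_0)$ lies in $E_u$. The pair $(A,B)$ reproduces $(D_u,D_d,V)$. Hence $E_u\times E_d$ is complete for quarks.

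Next we introduce nine weak-basis invariants $I_{rs}$, with $1\le r+s\le3$, through
\begin{equation}
\det\left(1+xAA^\dagger+yBB^\dagger\right)=1+\sum_{r,s}I_{rs}\,x^ry^s.
\end{equation}
By the Cauchy--Binet formula, $I_{rs}$ is the sum of the squared moduli of those minors of the $3\times6$ matrix $(A\,|\,B)$ that use $r$ columns of $A$ and $s$ columns of $B$. The growth rates of such coefficients were studied in connection with Horn's problem \cite{Speyer}. The dimension argument below is of the kind used for logarithmic limit sets \cite{Bergman}.

As test data, take the masses and mixing of
\begin{equation}
A_T=\begin{pmatrix}a_1&0&0\\0&a_2&0\\0&0&a_3\end{pmatrix},\qquad
B_T=\begin{pmatrix}b_{11}&0&0\\b_{21}&b_{22}&0\\b_{31}&b_{32}&b_{33}\end{pmatrix}.
\label{eq.texture}
\end{equation}
Each nonzero entry is a real power of a large number $T$. We choose the nine exponents to be linearly independent over the rationals and to lie within $1/10$ of the following integers:
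\begin{equation}
\begin{array}{c|ccccccccc}
\mbox{entry}&a_1&a_2&a_3&b_{11}&b_{22}&b_{33}&b_{21}&b_{32}&b_{31}\\ \hline
\mbox{exponent}&0&10&20&0&0&0&2&2&3
\end{array}
\end{equation}
For the integer exponents, one monomial in the minors of type $(r,s)$ exceeds all the others by at least one power of $T$. The shifts change such a gap by at most $6/10$, so this monomial still dominates. The dominant monomials are
\begin{equation}
\begin{array}{c|ccccccccc}
(r,s)&(1,0)&(2,0)&(3,0)&(2,1)&(1,2)&(0,3)&(1,1)&(0,2)&(0,1)\\ \hline
\sqrt{I_{rs}}\simeq&a_3&a_2a_3&a_1a_2a_3&a_2a_3b_{11}&a_3b_{11}b_{22}&b_{11}b_{22}b_{33}&a_3b_{21}&b_{21}b_{32}&b_{31}
\end{array}
\end{equation}
Read from left to right, each monomial contains exactly one new entry. Thus $\sqrt{I_{rs}}\simeq T^{w_{rs}}$, where the nine numbers $w_{rs}$ are again linearly independent over the rationals.

For each $T$, some pair $(A,B)\in E_u\times E_d$ has the same invariants. Let $P_{rs}$ be its minor of type $(r,s)$ with the largest modulus. There are finitely many minors, so along some sequence $T\to\infty$ the same rows and columns are selected every time. Each $P_{rs}$ is then a fixed holomorphic polynomial on $E_u\times E_d$. Along the sequence, $|P_{rs}|/T^{w_{rs}}$ stays between two positive constants.

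Suppose that $\dim E_u+\dim E_d\le8$. Nine polynomials in at most eight variables are algebraically dependent, so there is an identity
\begin{equation}
\sum_k\gamma_k\prod_{r,s}P_{rs}^{\,k_{rs}}=0,
\end{equation}
with finitely many distinct multi-indices $k$ and nonzero constants $\gamma_k$. The term $k$ has magnitude of order $T^{\sum k_{rs}w_{rs}}$. By rational independence these exponents are all different. One term therefore dominates at large $T$, and the sum cannot vanish. This contradiction proves that $\dim K_q\ge9$ and $N\ge18$.

The value 18 is attained by assigning one doublet to each nonzero entry of Eq.~(\ref{eq.texture}), for quarks and for leptons. Indeed, $M^u$ can always be made diagonal, and a rotation of $d_R$ then makes $M^d$ triangular. Such nine-entry textures are well known \cite{Emmanuel,Arkani}. The equality of their couplings has to be imposed by hand.

Finally, suppose that a symmetry enforces the single coupling. By this we mean that a group acts on $c$ by real-linear isometries $\sigma$, with
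\begin{equation}
M^{\pi_\sigma(f)}(\sigma c)={\cal T}_{\sigma,f}\,M^f(c).
\label{eq.symmetry}
\end{equation}
Here the permutations $\pi_\sigma$ act transitively on $\{u,d,\nu,e\}$, and the ${\cal T}_{\sigma,f}$ are the invertible real-linear maps induced by the fermion transformations. We also require that every interaction of the form (\ref{eq.general}) obeying Eq.~(\ref{eq.symmetry}) be a multiple of the given one.

Let $W_f$ be the complex subspace on which all mass matrices other than $M^f$ vanish. By completeness it is nonzero. The group permutes the four $W_f$ transitively, so they have the same dimension. Their sum $W$ is direct and invariant. The orthogonal projector $\Pi$ onto $W$ is complex-linear and commutes with the group. Hence $M^f(\Pi c)$ also obeys Eq.~(\ref{eq.symmetry}). It agrees with $M^f(c)$ on $W$, so by uniqueness it agrees everywhere, and injectivity gives $\Pi=1$. Therefore $N=\dim W$ is a multiple of four, and $N\ge18$ implies $N\ge20$. Equation~(\ref{eq.unified}) attains this bound.

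\section{Summary}

Starting from the observation that the equal diagonal of the close-to-flat matrix is a trace condition, we have unified the Yukawa interactions of quarks and leptons with four $SO(3)$ quintuplets of Higgs doublets. The resulting interaction has four properties.
\begin{itemize}
\item Its single coupling is enforced by symmetries that the gauge interactions respect.
\item It reproduces every set of masses and mixings exactly, which the real close-to-flat structure cannot do.
\item The flat matrix is the vacuum of the symmetric potential (\ref{eq.V0}), and every hierarchical mass matrix is close to it up to a family rotation.
\item It needs 20 doublets instead of 36. No complete interaction whose single coupling is enforced by a symmetry among the four types has fewer.
\end{itemize}

Unlike the proposal of \cite{Zhang2021}, the theory contains new heavy fields. Section~\ref{sec.minimal} shows that extra doublets are unavoidable if all masses come from tree-level Yukawa couplings of the SM fermions. That bound does not cover radiative masses or mixing with vector-like fermions. The observed masses and mixings are not predicted: they are encoded in the soft scalar masses, and keeping one doublet light requires the usual tuning. Explaining these soft terms is the remaining problem.

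\appendix

\section{CP Violation in the Real Flat Structure}\label{app.cp}

For non-degenerate masses, Eq.~(\ref{eq.real}) gives, up to rephasing,
\begin{equation}
V=O_u\diag(e^{i\lambda_1},e^{i\lambda_2},e^{i\lambda_3})\,O_d^T,
\end{equation}
where the rows of the real orthogonal matrix $O_f$ are the eigenvectors of $I_\Delta^f$. Along a subsequence of the hierarchy limit, $O_f$ and the phases converge. The normalized matrix $I^f_\Delta$ tends to the projector on the third row of $O_f$. Its diagonal entries are equal, so this row is $(\pm1,\pm1,\pm1)/\sqrt3$. The signs can be absorbed into the $\lambda_k$. A common shift of the phases makes $V_{33}=\frac13\sum_ke^{i\lambda_k}$ real and non-negative.

Put $\eta=1-V_{33}$ and $\eta_k=1-\cos\lambda_k\ge0$. Then $\sum_k\eta_k=3\eta$, and
\begin{equation}
\sum_k(\eta_k-\eta)^2=\sum_k\eta_k^2-3\eta^2\le6\eta^2,\qquad\sin^2\lambda_k\le2\eta_k\le6\eta.
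\end{equation}
Let $x$ and $y$ be the first rows of $O_u$ and $O_d$. They are unit vectors with $\sum_kx_k=\sum_ky_k=0$. The Cauchy--Schwarz inequality gives
\begin{equation}
|{\rm Re}\,V_{13}|=\frac1{\sqrt3}\Big|\sum_kx_k(\eta_k-\eta)\Big|\le\sqrt2\,\eta,\qquad
|{\rm Im}\,V_{11}|=\Big|\sum_kx_ky_k\sin\lambda_k\Big|\le\sqrt{6\eta}.
\end{equation}
In the same way, $|{\rm Re}\,V_{31}|\le\sqrt2\,\eta$. Since $|J|=|{\rm Im}(V_{11}V_{33}V_{13}^*V_{31}^*)|$, we obtain
\begin{eqnarray}
|J|&\le&|{\rm Im}\,V_{11}|\,|V_{13}V_{31}|+|{\rm Im}(V_{13}V_{31})|\nonumber\\
&\le&\sqrt{6\eta}\,|V_{13}||V_{31}|+\sqrt2\,\eta\,(|V_{13}|+|V_{31}|),
\end{eqnarray}
which is Eq.~(\ref{eq.Jbound}).

\section{Gauge Symmetry Breaking and Vacuum Stability}\label{app.vacuum}

For the fermions of Table~\ref{tab.fields}, the anomalies $SU(2)_L^2U(1)_X$ and $U(1)_R^2U(1)_X$ cancel between quarks and leptons, which have opposite $X$. The other gauge and mixed gravitational anomalies vanish for quarks and leptons separately. The number of fermion doublets is even.

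To break $G$, we adapt \cite{FootLew,FLV} and add the family singlets
\begin{equation}
\chi_{lL},\chi_{lR}\sim(1,3,1,0,2),\qquad\chi_{qL},\chi_{qR}\sim(3,1,1,0,-2),\qquad S_\pm\sim(1,1,1,\tfrac12,\pm3).
\end{equation}
The quark--lepton exchange maps $\chi_l\leftrightarrow\chi_q$ and $S_+\leftrightarrow S_-$. The up--down exchange maps $S_\pm\to S_\mp^*$. The quark $Z_3$ multiplies $\chi_{qR}$ by $\omega$, and its leptonic copy does the same to $\chi_{lR}$. For $\lambda',m^2>0$, the potential
\begin{eqnarray}
{\cal V}'&=&\lambda'\sum_{j=L,R}\left(|\chi_{lj}|^2+|\chi_{qj}|^2-w^2\right)^2+\lambda'\left(|S_+|^2+|S_-|^2-w^2\right)^2\nonumber\\
&&+\,m^2\left(|\chi_{lL}-\chi_{lR}|^2+|\chi_{qL}|^2+|\chi_{qR}|^2+|S_+|^2\right)
\end{eqnarray}
breaks the discrete symmetries only softly. It is a sum of squares. Up to gauge transformations, its only zero is $\chi_{lL}=\chi_{lR}=(w,0,0)^T$ and $S_-=w$, with the other fields vanishing.

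The unbroken group is the SM group times an $SU(2)'\subset SU(3)_l$, under which all SM particles are neutral. The invariant terms
\begin{equation}
\epsilon_{abc}\left(h_L\,L_L^aL_L^b\chi_{lL}^c+h_R\,\nu_R^ae_R^b\chi_{lR}^c\right)+(\mbox{leptons}\to\mbox{quarks})+{\rm h.c.},
\end{equation}
with spin, isospin and family indices contracted, give masses of order $h_{L,R}\,w$ to the second and third leptonic colors. These two couplings involve no Higgs doublet. They do not enter the mass matrices of the SM fermions, which cannot mix with the heavy states because $SU(2)'$ is unbroken.

We take ${\cal V}+{\cal V}'$ as the full potential, so it remains to minimize Eq.~(\ref{eq.V}). Let $Z$ be the $12\times24$ matrix $(\bigoplus_f\Phi_1^f\,|\,\bigoplus_f\Phi_2^f)$, so that $\rho=ZZ^\dagger$ and $t=\|Z\|^2$. Decompose $Z=Z_\parallel+Z_\perp$ along and orthogonal to the subspace (\ref{eq.light}). Then $\|Z_\perp\|^2=p\le t$, and
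\begin{equation}
Z_\parallel Z_\parallel^\dagger=\frac{t-p}{t_0}\,\rho_0,\qquad
\rho-Z_\parallel Z_\parallel^\dagger=ZZ_\perp^\dagger+Z_\perp Z_\parallel^\dagger.
\end{equation}
Using $\|\rho_0\|\le t_0$ and $p\le\sqrt{tp}$, we find
\begin{equation}
\|\rho-\rho_0\|^2\le\left(|t-t_0|+3\sqrt{tp}\right)^2\le2(t-t_0)^2+18\,tp.
\end{equation}
If $t\le2t_0$, then $tp\le2t_0p$. Otherwise $tp\le t^2\le4(t-t_0)^2$. In both cases
\begin{equation}
{\cal V}\ge(\lambda-74\kappa)(t-t_0)^2+(\Lambda^2-18\kappa v_0^2)\,p.
\end{equation}
Under the conditions stated in Sec.~\ref{sec.unified}, ${\cal V}$ is positive unless $p=0$ and $t=t_0$. At those points $\rho=\rho_0$ and ${\cal V}=0$. They form a single gauge orbit and conserve electric charge. The bound also shows that every doublet mode other than the three electroweak Goldstone bosons has positive squared mass.

\begin{thebibliography}{99}
\bibitem{Harari} H. Harari, H. Haut, J. Weyers, Phys. Lett. B \textbf{78} (1978) 459.
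\bibitem{USY} G. C. Branco, J. I. Silva-Marcos, M. N. Rebelo, Phys. Lett. B \textbf{237} (1990) 446.
\bibitem{Fraser} S. Fraser, M. Hyman, arXiv:2612.22874.
\bibitem{Zhang2021} Y. Zhang, \emph{A Unified Yukawa Interaction for the Standard Model of Quarks and Leptons}, arXiv:2105.09594.
\bibitem{ZhangMFS} Y. Zhang, arXiv:2102.06830.
\bibitem{Zhang2023} Y. Zhang, arXiv:2302.05943.
\bibitem{Zhang2026} Y. Zhang, arXiv:2604.02607.
\bibitem{Hill} C. T. Hill, P. A. N. Machado, A. E. Thomsen, J. Turner, Phys. Rev. D \textbf{100} (2019) 015015 [arXiv:1902.07214].
\bibitem{Porto} R. A. Porto, A. Zee, Phys. Lett. B \textbf{666} (2008) 491.
\bibitem{Fates} \emph{The Three Fates of the Proton in Minimal Unified Theories}, arXiv:2612.19036.
\bibitem{WilczekZee} F. Wilczek, A. Zee, Phys. Rev. Lett. \textbf{42} (1979) 421.
\bibitem{Reig} M. Reig, J. W. F. Valle, F. Wilczek, Phys. Rev. D \textbf{98} (2018) 095008.
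\bibitem{PDG} S. Navas et al. (Particle Data Group), Phys. Rev. D \textbf{110} (2024) 030001.
\bibitem{Puttmann} T. P\"uttmann, A. Rigas, Comment. Math. Helv. \textbf{78} (2003) 648 [arXiv:math/0301192].
\bibitem{Dold} A. Dold, \emph{Simple proofs of some Borsuk--Ulam results}, Contemp. Math. \textbf{19} (1983) 65.
\bibitem{FootLew} R. Foot, H. Lew, Phys. Rev. D \textbf{41} (1990) 3502.
\bibitem{FLV} R. Foot, H. Lew, R. R. Volkas, Phys. Rev. D \textbf{44} (1991) 1531.
\bibitem{Ciobanu} C. V. Ciobanu, S.-K. Yip, T.-L. Ho, Phys. Rev. A \textbf{61} (2000) 033607.
\bibitem{Speyer} D. E. Speyer, Duke Math. J. \textbf{127} (2005) 395.
\bibitem{Bergman} G. M. Bergman, Trans. Amer. Math. Soc. \textbf{157} (1971) 459.
\bibitem{Emmanuel} D. Emmanuel-Costa, R. Gonz\'alez Felipe, Phys. Lett. B \textbf{764} (2017) 150 [arXiv:1609.09491].
\bibitem{Arkani} N. Arkani-Hamed, C. Figueiredo, L. J. Hall, C. A. Manzari, arXiv:2607.27315.
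\end{thebibliography}

\end{document}
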